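\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Sp}{{\mathbb S}^{3}}
\newcommand{\F}{{\mathbb F}_{2}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Simon invariants of symmetric spatial graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Simon invariant is an odd integer attached to an embedding of $K_5$ or $K_{3,3}$ in the $3$-sphere. Nikkuni and Taniyama determined its possible values on embeddings with a prescribed symmetry. Their proof first makes the symmetry periodic by deep results of $3$-manifold topology, and they asked for an elementary argument. We give one. The symmetry is straightened only near a tree or a vertex, and the rest is a parity argument in the group ring of a finite $2$-group.
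\end{abstract}

\maketitle

\section{Introduction}

All spaces and maps below are piecewise linear; examples described by isometries are understood to be triangulated equivariantly. Let $G$ be the complete graph $K_5$ on $\{1,\dots,5\}$ or the complete bipartite graph $K_{3,3}$ with parts $\{1,2,3\}$ and $\{4,5,6\}$. A {\it spatial embedding} $f:G\to\Sp$ has an odd integer invariant $\Lc(f)$, the {\it Simon invariant} \cite{T}. Given an automorphism $\sigma$ of $G$, we call $f$ {\it $\sigma$-symmetric} if $\varphi\circ f=f\circ\sigma$ for some homeomorphism $\varphi$ of $\Sp$, and {\it rigidly} so if $\varphi$ can be taken periodic. A pair $(\sigma,n)$ is {\it realizable} if some $\sigma$-symmetric $f$ has $\Lc(f)=n$.

The study of such symmetries goes back to Simon \cite{Si}. Nikkuni and Taniyama found all realizable pairs. Their case-by-case lists amount to the following two statements.

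\begin{Theorem}\label{main}
{\rm (\cite[Theorems 1.9 and 1.10]{NT})} Let $\sigma$ be an automorphism of $G$, viewed as a permutation of the vertices, and let $n$ be odd.

\noindent
{\rm (1)} If some power of $\sigma$ is a transposition, then $(\sigma,n)$ is realizable exactly when $n=\pm1$.

\noindent
{\rm (2)} If $\sigma$ is a $3$-cycle, then $(\sigma,n)$ is realizable exactly when $n\equiv\pm1\pmod 6$.

\noindent
{\rm (3)} For every other $\sigma$, the pair $(\sigma,n)$ is realizable.

\noindent
Every realizable pair is realized by a rigidly symmetric embedding.
\end{Theorem}

\begin{Theorem}\label{achiral}
{\rm (\cite[Theorem 1.11]{NT})} Suppose that $\varphi\circ f=f\circ\sigma$. Then $\varphi$ reverses orientation exactly when $\sigma$ is conjugate to $(1\,2)$, $(1\,2)(3\,4\,5)$ or $(1\,2\,3\,4)$ for $G=K_5$, and to $(1\,2)$, $(1\,2)(4\,5\,6)$ or $(1\,4\,2\,5)(3\,6)$ for $G=K_{3,3}$.
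\end{Theorem}

The difficult point is the necessity in Theorem \ref{main} (1). The proof in \cite{NT} applies a theorem of Soma \cite[Theorem 4.1]{NT}, which changes the embedding without changing $\Lc$ so that $\varphi$ becomes periodic, and then applies Smith's fixed point theorem. Like Flapan's related rigidity theorem \cite{Fl}, Soma's theorem depends on deep $3$-manifold topology. Finding an elementary proof is posed as an open problem in \cite[Remark 4.3 (2)]{NT}.

Our purpose is to solve this problem and to give a complete proof of both theorems. We use neither Soma's theorem nor Smith's, and we never make $\varphi$ periodic. The idea is as follows. For $K_{3,3}$, we arrange that $\varphi$ is a reflection on a sphere surrounding the fixed tree. A parity count shows that the equator of this sphere dies in every finite $2$-group quotient of the fundamental group of the complement. Applied to $3\times3$ unitriangular matrices, this forces the linking numbers that govern $\Lc$ to vanish. The case of $K_5$ reduces to that of $K_{3,3}$ by splitting one vertex. For the necessity in (2) we keep the short argument of \cite{NT}. The embeddings drawn separately there are replaced by three constructions, each serving both graphs.

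Section 2 recalls the Simon invariant. Section 3 contains the parity lemma and a lemma on links, and Section 4 contains the proofs of the theorems.

\section{Simon invariant}

Write $ij$ for the edge oriented from $i$ to $j$, and $[i\,j\,\cdots\,k]$ for a cycle. For disjoint oriented edges put
\begin{align*}
\varepsilon(ij,kl)&=\sgn(i,j,k,l,m)&&\text{for }K_5,\\
\varepsilon(ia,jb)&=\sgn(i,j,k)\sgn(a,b,c)&&\text{for }K_{3,3}.
\end{align*}
Here $(i,j,k,l,m)$, $(i,j,k)$ and $(a,b,c)$ are permutations of $(1,\dots,5)$, $(1,2,3)$ and $(4,5,6)$ respectively. Reversing an edge changes the sign of $\varepsilon$, and we put $\varepsilon=0$ on edges that meet. In a diagram of $f$, let $x\cdot y$ be the sum of the signs of the crossings between the edges $x$ and $y$. Then
\[
\Lc(f)=\sum_{\{x,y\}}\varepsilon(x,y)\,x\cdot y
\]
is an odd integer and an ambient isotopy invariant \cite[Theorem 4.1]{T}. Our signs agree with those of \cite{T,NT} up to an irrelevant overall factor $\pm1$, because the signs are determined up to this factor by the condition that $\sum_y\varepsilon(x,y)y$ be a cycle for every $x$.

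For an automorphism $\sigma$ of $K_5$ let $\chi(\sigma)=\sgn\sigma$. An automorphism $\sigma$ of $K_{3,3}$ restricts to two bijections between ordered triples; let $\chi(\sigma)$ be the product of their signs. The formulas above give $\varepsilon(\sigma x,\sigma y)=\chi(\sigma)\varepsilon(x,y)$. Hence, for any homeomorphism $\varphi$ of $\Sp$,
\begin{equation}\label{sign}
\Lc(f\circ\sigma)=\chi(\sigma)\Lc(f),\qquad \Lc(\varphi\circ f)=(\deg\varphi)\Lc(f).
\end{equation}
Since $\Lc(f)\neq0$, the equation $\varphi\circ f=f\circ\sigma$ implies
\begin{equation}\label{deg}
\deg\varphi=\chi(\sigma).
\end{equation}

If $f$ is $\sigma$-symmetric, then so is its mirror image, and $f\circ\xi$ is $\xi^{-1}\sigma\xi$-symmetric for every automorphism $\xi$. By (\ref{sign}), the realizability of $(\sigma,n)$, rigid or not, therefore depends only on $|n|$ and the conjugacy class of $\sigma$. It also passes to powers of $\sigma$.

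We quote one formula, which involves no symmetry. Let $a_2$ denote the second coefficient of the Conway polynomial. Motohashi and Taniyama \cite{MT} showed that for every spatial embedding $f$ of $G$,
\begin{equation}\label{alpha}
\frac{\Lc(f)^2-1}{8}=\sum_{C\ \text{Hamiltonian}}a_2(f(C))-\sum_{C\ \text{a $4$-cycle}}a_2(f(C)).
\end{equation}
It is needed only for Theorem \ref{main} (2).

\section{Finite $2$-groups and linking numbers}

In the first two lemmas $X$ is a connected complex with $H^2(X;\F)=0$, and $\pi=\pi_1(X)$. A {\it basis} is a finite family in $\pi$ whose classes form a basis of $H_1(X;\F)$. The first lemma is a form of Stallings' theorem \cite{St}.

\begin{Lemma}\label{free}
Every map from a basis to a finite $2$-group $P$ extends to exactly one homomorphism $\pi\to P$.
\end{Lemma}

\begin{proof}
Suppose $P\ne1$ and take a central subgroup $Z$ of order $2$. By induction on $|P|$ there is exactly one extension $\pi\to P/Z$. It lifts to $P$, since the obstruction lies in $H^2(X;\F)=0$. The lifts differ by arbitrary homomorphisms $\pi\to Z$, so exactly one has the prescribed values on the basis.
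\end{proof}

The next lemma is the key. Much more is known about fixed subgroups in free pro-$p$ groups \cite{Sc}, but the case we need has a direct proof in the manner of Fox's calculus \cite{Fo}.

\begin{Lemma}\label{parity}
Let $x_1,y_1,\dots,x_r,y_r$ be a basis, and let $\varphi$ be an automorphism of $\pi$ that interchanges $x_i$ and $y_i$ for every $i$. If $\varphi(\gamma)=\gamma$, then every homomorphism from $\pi$ to a finite $2$-group kills $\gamma$.
\end{Lemma}

\begin{proof}
Given such a homomorphism $\theta_0:\pi\to P$, put $Q=P\times P$ and $\theta=(\theta_0,\theta_0\varphi):\pi\to Q$. Let $\tau$ exchange the two factors of $Q$, and extend it to the group ring $\F[Q]$. Lemma \ref{free} gives $\theta_0\varphi^2=\theta_0$, so $\theta\varphi=\tau\theta$.

Call $d:\pi\to\F[Q]$ a {\it derivation} if $d(gh)=d(g)+\theta(g)d(h)$. This says that $(d,\theta)$ is a homomorphism to the finite $2$-group $\F[Q]\rtimes Q$. By Lemma \ref{free}, a derivation may be prescribed freely on the basis and is determined by its values there. Choose $d$ with
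\[
d(x_i)=\theta(x_i)-1,\qquad d(y_i)=0.
\]
Both $\theta-1$ and $d+\tau d\varphi$ are derivations, and they agree on the basis. So they are equal, and
\[
\theta(\gamma)-1=d(\gamma)+\tau d(\gamma).
\]
On the right the identity of $Q$ has coefficient zero, because $\tau$ fixes it. Hence $\theta(\gamma)=1$.
\end{proof}

The last lemma is a theorem of Kidwell \cite{K}. We include a proof for completeness. It uses the Torres formula \cite{To}: the Alexander polynomial of a link $J_1\cup J_2$ with linking number $\ell$ satisfies
\[
\Delta(s,1)\doteq\frac{s^\ell-1}{s-1}\,\Delta_{J_1}(s),\qquad
\Delta(1,t)\doteq\frac{t^\ell-1}{t-1}\,\Delta_{J_2}(t),
\]
where $\doteq$ is equality up to a unit.

\begin{Lemma}\label{kidwell}
If an orientation-reversing homeomorphism of $\Sp$ preserves each component of $J_1\cup J_2$, then $\ell$ is zero or odd.
\end{Lemma}

\begin{proof}
Suppose that $\ell$ is even and nonzero. The homeomorphism reverses the orientation of exactly one component, so it inverts exactly one meridian class, say $s$. Thus $\Delta(s,t)=\pm s^a\Delta(s^{-1},t)$; no power of $t$ appears, as one sees by comparing degrees in $t$. The integer $a$ is the sum of the extreme exponents of $\Delta(s,1)$. It is odd, because $|\ell|-1$ is odd and the Alexander polynomial of a knot has even breadth. So the terms $s^it^j$ and $s^{a-i}t^j$ of $\Delta$ pair off, and $\Delta(1,t)\equiv0\pmod2$. This contradicts the Torres formula, since $\Delta_{J_2}(1)=\pm1$.
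\end{proof}

\section{Proofs of main theorems}

We use two standard facts about homeomorphisms of surfaces \cite[Chapters 2 and 3]{FM}. First, on a sphere with three holes or punctures, an orientation-preserving homeomorphism that fixes each boundary circle and puncture is isotopic to a product of boundary twists. Second, regard a sphere with four marked points as $({\mathbb R}^2/\Z^2)/\pm1$, marked at the branch points. Then a homeomorphism that permutes the marked points and fixes the origin is isotopic, relative to them, to one induced by a matrix in $GL_2(\Z)$.

We write $\Sp={\mathbb R}^3\cup\{\infty\}$ and $\rho(x,y,z)=(x,y,-z)$, and we use the same names for parts of $G$ and their images.

\begin{Proposition}\label{K33}
If $f:K_{3,3}\to\Sp$ is $(1\,2)$-symmetric, then $\Lc(f)=\pm1$.
\end{Proposition}

\begin{proof}
Let $\varphi$ realize the symmetry. It reverses orientation by (\ref{deg}).

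We compare $f$ with a straight-line embedding $f_0$. It has the vertices $1,2,3$ at $(0,0,1)$, $(0,0,-1)$, $(0,0,0)$, and the vertices $4,5,6$ at the corners of an equilateral triangle centred at the origin in the plane $z=0$. Seen from a generic, nearly horizontal direction, $f_0$ has a single crossing, so $\Lc(f_0)=\pm1$.

Let $Y$ be the union of the edges $34,35,36$. Let $B$ be a thin $\rho$-invariant regular neighbourhood of $f_0(Y)$, and let $E$ be the complementary closed ball. The sphere $\partial B$ has an equator $\gamma$ in the plane $z=0$, and it meets the graph in six marked points. For $a=4,5,6$, a $\rho$-invariant meridian of the edge $3a$ cuts off a disc $D_a\subset\partial B$ containing the two marked points near $a$.

\smallskip\noindent
{\it Step 1. We may assume that $f(G)\cap B=f_0(G)\cap B$, that $f=f_0$ on $Y$, and that $\varphi$ preserves $E$ and equals $\rho$ on $\partial B$.}

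Composing $f$ with a homeomorphism of $\Sp$ does not change $|\Lc(f)|$, so we can arrange the first two conditions. By uniqueness of regular neighbourhoods we can also arrange that $\varphi$ preserves $B$ and each $D_a$. Now $\rho\varphi|_{\partial B}$ preserves orientation, each $D_a$ and each marked point. The curves $\partial D_a$ cut the punctured sphere into spheres with three holes or punctures. Hence $\rho\varphi|_{\partial B}$ is isotopic, relative to the marked points, to a product of Dehn twists about these curves.

The twist about $\partial D_a$ is the square of the half twist in $D_a$, and conjugation by $\rho$ inverts this half twist. So there is a product $h$ of half twists with
\[
\varphi|_{\partial B}\simeq\rho h^2\simeq h^{-1}\rho h.
\]
Each half twist extends over $B$, preserving $f_0(G)\cap B$, by turning the end of $B$ at $a$ about the edge $3a$. It then extends over the ball $E$. Replace $f$ by $h\circ f$ and $\varphi$ by $h\varphi h^{-1}$. An isotopy of $\varphi$ in a collar of $\partial B$ completes the step.

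\smallskip\noindent
{\it Step 2. The equator dies in finite $2$-groups.}

The graph meets $E$ in two tripods $T_1,T_2$, centred at the vertices $1,2$ and interchanged by $\varphi$. Put $X=E\setminus(T_1\cup T_2)$, with base point on $\gamma$. The set $B\cup T_1\cup T_2$ has the homotopy type of a wedge of four circles. By Alexander duality $H^2(X;\F)=0$, and the meridians of $14,15,24,25$ form a basis of $H_1(X;\F)$.

For $a=4,5$ let $x_a$ be a based loop in the upper hemisphere of $\partial B$ around the upper marked point of $D_a$, and let $y_a=\rho(x_a)$. These four loops form a basis. The map $\varphi$ interchanges $x_a$ with $y_a$ and fixes $\gamma$. By Lemma \ref{parity}, every homomorphism from $\pi_1(X)$ to a finite $2$-group kills $\gamma$.

In particular, $\gamma$ has even linking number with each cycle $[1\,a\,3\,b]$. Counting intersections with the upper hemisphere, we see that the three ends of $T_1$ lie in the same hemisphere. Replacing $f$ by $\rho\circ f$ if necessary, we may assume that this is the upper one. Then $f$ and $f_0$ agree in $B$.

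\smallskip\noindent
{\it Step 3. The tripods have zero linking numbers.}

For $i=1,2$ let $A_i$ be an arc in $T_i$ joining two of its ends. Close $A_1$ to a knot $J_1$ in the upper half of $B$, and $A_2$ to a knot $J_2$ in the lower half. We claim that $\lk(J_1,J_2)=0$.

As above, $X'=E\setminus(A_1\cup A_2)$ has $H^2(X';\F)=0$, and meridians $\mu_1,\mu_2$ of the two arcs form a basis. Tubing the upper hemisphere along $A_1$ gives a punctured torus in $X'$ with boundary $\gamma$. So $\gamma$ is conjugate to a commutator $[\mu_1,\lambda]^{\pm1}$, where $\lambda$ is homologous to $J_1$ in the complement of $J_2$.

Fix $k\geq1$. Lemma \ref{free} gives a homomorphism $\theta$ from $\pi_1(X')$ to the upper unitriangular $3\times3$ matrices over $\Z/2^k$, with
\[
\theta(\mu_1)=I+E_{12},\qquad\theta(\mu_2)=I+E_{23},
\]
where the $E_{ij}$ are matrix units. The $(2,3)$ entry of $\theta$ is the linking number with $J_2$ modulo $2^k$. Hence
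\[
\theta([\mu_1,\lambda])=I\pm\lk(J_1,J_2)E_{13}.
\]
Since $X\subset X'$, Step 2 gives $\theta(\gamma)=I$. So every power of $2$ divides $\lk(J_1,J_2)$, which proves the claim.

\smallskip\noindent
{\it Step 4. Conclusion.}

Since $E$ is a ball, $f$ is obtained from $f_0$ by isotopies and crossing changes inside $E$. Let $c_{ab}$ be the signed number of changes between $1a$ and $2b$, for $a,b\in\{4,5,6\}$. The linking numbers of Step 3 vanish for $f$, and obviously also for $f_0$. Therefore
\[
c_{ab}-c_{a'b}-c_{ab'}+c_{a'b'}=0
\]
for all indices, that is, $c_{ab}=p_a+q_b$ for some integers $p_a,q_b$. Every row and column of the matrix $(\varepsilon(1a,2b))$ sums to zero, so
\[
\Lc(f)-\Lc(f_0)=2\sum_{a,b}\varepsilon(1a,2b)\,c_{ab}=0.\qedhere
\]
\end{proof}

\begin{Proposition}\label{K5}
If $f:K_5\to\Sp$ is $(1\,2)$-symmetric, then $\Lc(f)=\pm1$.
\end{Proposition}

\begin{proof}
Again $\varphi$ reverses orientation. We may assume that it preserves a small ball $U$ about the vertex $3$. We first make $\varphi$ a reflection on $U$.

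The sphere $\partial U$ has four marked points. Taking the one on $34$ as origin, we may suppose that $\varphi|_{\partial U}$ is induced by a matrix $A\in GL_2(\Z)$ of determinant $-1$. The invariant cycles $[1\,2\,3]$ and $[3\,4\,5]$ meet the complementary ball in two disjoint arcs. Let $M$ be the double cover of that ball branched along these arcs. The map $\varphi$ lifts to $M$, and the lift acts on the homology of the torus $\partial M$ by $\pm A$. By Poincar\'e duality the kernel of $H_1(\partial M;{\mathbb Q})\to H_1(M;{\mathbb Q})$ is a line, and this line is invariant.

So $A$ has rational eigenvalues, which must be $1$ and $-1$. Thus $A$ is conjugate in $GL_2(\Z)$ to $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The first matrix fixes all four marked points and is excluded. The second induces a reflection of $\partial U$ in a circle through the two fixed marked points. Redefine $\varphi$ on $U$ by coning. In suitable coordinates on $U$ we now have $\varphi=\rho$, with $34,35$ along the $x$-axis and $31,32$ along the $z$-axis.

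Inside $U$, push the arc formed by $34$ and $35$ off the vertex $3$ within the plane $z=0$. Put a new vertex $0$ on this arc and join it to $3$ by a short edge in the same plane. The new graph is $\varphi$-invariant. It consists of the edges $12$ and $45$ together with a $(1\,2)$-symmetric embedding $g$ of $K_{3,3}$, whose ordered parts are $(1,2,0)$ and $(3,4,5)$.

The cycles $[1\,2\,3]$ and $[0\,4\,5]$ now form a link, and $\varphi$ preserves each component. We can push the arc to either side, and the two resulting links differ by one crossing change between the components. Choose the side for which the linking number is even. By Lemma \ref{kidwell} it is then zero.

Take a diagram of the new graph in which the edge $03$ has no crossings. Contracting $03$ gives a diagram of $f$, with $04,05$ becoming $34,35$. The pairs of edges counted in both $\Lc(f)$ and $\Lc(g)$ have opposite coefficients:
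\[
\begin{array}{c|ccccc}
&(1a,2b)&(14,05)&(15,04)&(24,05)&(25,04)\\ \hline
\Lc(f)&-\sgn(a,b,c)&1&-1&-1&1\\
\Lc(g)&\sgn(a,b,c)&-1&1&1&-1
\end{array}
\]
Here $\{a,b,c\}=\{3,4,5\}$. The other pairs that contribute are the nine pairs $(x,y)$ with $x\in\{12,23,31\}$ and $y\in\{04,45,50\}$. Each has coefficient $1$, in $\Lc(f)$ if $x=12$ or $y=45$ and in $\Lc(g)$ otherwise. Hence
\[
\Lc(f)+\Lc(g)=2\lk([1\,2\,3],[0\,4\,5])=0,
\]
and Proposition \ref{K33} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Necessity.} For (1) this follows from Propositions \ref{K33} and \ref{K5}. For (2) we argue as in \cite{NT}, with $\sigma=(1\,2\,3)$. A cycle of length at least $4$ contains both a fixed and a moved vertex. It cannot be invariant, because a symmetry of order $3$ of a cycle fixes no vertex. So the terms on the right of (\ref{alpha}) fall into triples of equal terms, and $\Lc(f)^2\equiv1\pmod3$.

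\smallskip
{\it Sufficiency.} We give three constructions, all with periodic $\varphi$. The third is that of \cite{NT}, written in coordinates.

\smallskip\noindent
(a) {\it The values $\pm1$.} Place the vertices of $K_5$ at the corners of a regular $4$-simplex inscribed in the unit sphere of ${\mathbb C}^2$. Place those of $K_{3,3}$ at the points $(\omega,0)$ and $(0,\omega)$ with $\omega^3=1$. Use shortest arcs as edges. Every automorphism is induced by an isometry of the same order. In particular these embeddings are $(1\,2)$-symmetric, so they have $\Lc=\pm1$. This proves (1).

\smallskip\noindent
(b) {\it Orders $3$ and $4$.} Let $\sigma$ be $(1\,2\,3)$, or let it have order $4$ and be $(1\,4\,2\,5)$ for $K_5$ and $(1\,4\,2\,5)(3\,6)$ for $K_{3,3}$. Start with the embedding and the isometry $\varphi$ of (a). The group $\langle\varphi\rangle$ acts freely off a great circle $C$. For order $3$, $\varphi$ is a rotation about $C$. For order $4$, it has eigenvalues $1,-1,\pm i$ by (\ref{deg}), so $\varphi^2$ is the half turn about $C$ and $\varphi$ acts on $C$ as a reflection.

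Choose a small solid cylinder $V$ missing the graph and disjoint from $\varphi(V)$. For order $3$ take it away from $C$, so that it has $s=3$ images. For order $4$ take it to be a round cylinder about a short arc of $C$, so that it has $s=2$ images.

The edges $14$ and $25$ are disjoint and have free orbits, and for order $4$ they are interchanged by $\varphi^2$. By general position off $C$, we can redraw them and their images equivariantly so that the graph meets $V$ in two segments parallel to its axis, one on $14$ and one on $25$. Let $n_0$ be the Simon invariant of the result. It is odd, and for order $3$ it is prime to $3$ by the necessity just proved.

Insert $m$ full twists in the two segments, and copy them by $\varphi$ to the other images of $V$. The result is still symmetric, since for order $4$ the twisting commutes with the half turn. The twists in $V$ change $\Lc$ by $\pm2m$. Those in $\varphi^j(V)$ change it by the same amount, because both the crossing signs and $\varepsilon$ are multiplied by $\chi(\sigma)^j$. Allowing mirror images, we obtain all values in $\pm n_0+2s\Z$. These are all $n\equiv\pm1\pmod6$ for order $3$, which proves (2), and all odd $n$ for order $4$.

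\smallskip\noindent
(c) {\it Orders $5$ and $6$.} Let $\sigma=(1\,2\,3\,4\,5)$ and $k=5$ for $K_5$, and let $\sigma=(1\,4\,2\,5\,3\,6)$ and $k=6$ for $K_{3,3}$. For odd $n>0$ the points
\[
(e^{2i\theta}\cos t,\ e^{in\theta}\sin t),\qquad \theta\in{\mathbb R},\quad |t|\le\pi/4,
\]
form an unknotted M\"obius band with $n$ half twists, on which $(\theta,t)$ is identified with $(\theta+\pi,-t)$. The shift $\theta\mapsto\theta+2\pi/k$ is induced by a periodic isometry.

Put the vertices on the boundary at $(2\pi j/k,\pi/4)$, in the cyclic order of $\sigma$, and use the $k$ boundary arcs as edges. For $k=6$ join each vertex $(\theta,\pi/4)$ to $(\theta,-\pi/4)$. For $k=5$ join it to $(\theta\pm\pi/5,-\pi/4)$. Use segments that are straight in the coordinates $(\theta,t)$. This gives a rigidly $\sigma$-symmetric embedding of $G$.

A segment $\theta=\delta$, with $\delta>0$ small, meets two disjoint boundary edges. For $k=5$ it also meets one further edge, which is adjacent to both. Push all the half twists of the band close to this segment. The only crossings that count are then $n$ crossings of equal sign between the two boundary edges. So $\Lc=\pm n$.

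\smallskip
It remains to see that (b) and (c) cover (3). Conjugacy classes for $K_5$ are given by cycle types. For $K_{3,3}$, an automorphism preserving the parts is determined up to conjugacy by the unordered pair of its cycle types on them, and one exchanging the parts by the cycle type of its square on one part. So the classes in (3) are those of the identity and of
\begin{align*}
K_5:&\quad(1\,2\,3\,4\,5),\ \ (1\,4\,2\,5),\ \ (1\,2)(4\,5);\\
K_{3,3}:&\quad(1\,4\,2\,5\,3\,6),\ \ (1\,2\,3)(4\,5\,6),\ \ (1\,5)(2\,6)(3\,4),\ \ (1\,4\,2\,5)(3\,6),\ \ (1\,2)(4\,5).
\end{align*}
Each is a power of an automorphism of order $4$, $5$ or $6$ treated above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{achiral}]
The classes named in the theorem are exactly those with $\chi=-1$. Apply (\ref{deg}).
\end{proof}

\begin{Remark}
{\rm
Two further ingredients have well-known precedents. Reading linking numbers from nilpotent quotients, as in Step 3, goes back to Milnor \cite{Mi}. Double branched covers were applied to symmetries of spatial graphs by Simon \cite{Si}. The linear identity at the end of the proof of Proposition \ref{K5} should also be compared with Nikkuni's quadratic relation among the Simon invariants and linking numbers in a spatial $K_6$ \cite[Lemma 3.1]{N}.
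}
\end{Remark}

\end{document}
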